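\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\x{{\mathbf x}}
\newcommand\pp{{\mathbb P}}
\newcommand\sg{{\mathfrak S}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{DES}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Schur expansion of chromatic quasisymmetric functions]
{A short proof of the Schur expansion of chromatic quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shareshian and Wachs that expands the
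chromatic quasisymmetric function of a natural unit interval order $P$ in the
Schur basis as a sum over $P$-tableaux. We freeze an initial segment of each
coloring that is not a tableau and show that antisymmetrization kills the sum
of all its completions. No involution on arrays has to be constructed, and the
only result quoted is the formula for a Schur polynomial as a quotient of
alternants.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{introsec}

We revisit the Schur expansion of the chromatic quasisymmetric function, and
show that it follows quickly from the computation that proves this function to
be symmetric. Our notation for symmetric functions is that of
\cite[Chapter 7]{EC2}.

Let $G=(V,E)$ be a graph on a finite subset $V$ of the set $\pp$ of positive
integers. A coloring $\kappa:V\to\pp$ is \emph{proper} if adjacent vertices
receive different colors. An edge $\{u,v\}$ with $u<v$ is an \emph{ascent} of
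$\kappa$ if $\kappa(u)<\kappa(v)$ and a \emph{descent} if
$\kappa(u)>\kappa(v)$. Write $\asc(\kappa)$ and $\des(\kappa)$ for the numbers
of such edges, and put $\x_\kappa:=\prod_{v\in V}x_{\kappa(v)}$.

\begin{definition}[Shareshian and Wachs \cite{SW}]
Summing over all proper colorings of $G$ gives the \emph{chromatic
quasisymmetric function}
\[
X_G(\x,t):=\sum_\kappa t^{\asc(\kappa)}\x_\kappa .
\]
\end{definition}

At $t=1$ this is Stanley's chromatic symmetric function \cite{St}. Suppose now
that $G$ is the \emph{incomparability graph} of a poset $P$, so that its edges
are the incomparable pairs of $P$. Gasharov \cite{Ga} proved that if $P$ is
$(3+1)$-free, then the Schur coefficients of $X_G(\x,1)$ count $P$-tableaux.
For natural unit interval orders, Shareshian and Wachs \cite[Theorem 6.3]{SW}
obtained the refinement
\begin{equation}\label{maineq}
X_G(\x,t)=\sum_{T\in\mathcal T_P}t^{\inv_G(T)}s_{\lambda(T)},
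\end{equation}
which is the subject of this paper. (The terms are defined in
Sections~\ref{symmsec} and~\ref{schursec}.) For these posets, $e$-positivity
has since been proved by Hikita \cite{Hi} at $t=1$, and coefficientwise in $t$
in a preprint of OpenAI \cite{OAI}. It implies Schur-positivity, but does not
by itself identify the Schur coefficients.

The proof of (\ref{maineq}) in \cite{SW} has two stages. One involution shows
that $X_G(\x,t)$ is symmetric. The Jacobi--Trudi identity then writes each
Schur coefficient as a signed sum over pairs consisting of an array and a
permutation, and a second involution, adapted from Gasharov's, cancels the
unwanted pairs. Most of the work concerns this second map. One must check that
the rearranged rows are chains, that the map is its own inverse, that it changes
the shape correctly, and that it preserves $\inv_G$.

Later proofs pass through finer statements and need more structure. Ehrhard
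\cite{Eh} builds a crystal on arrays and derives an involution from it. Hwang
\cite{Hw} uses heaps, noncommutative Schur functions and an involution on
families of lattice paths. Blasiak, Eriksson, Pylyavskyy and Siegl \cite{BEPS}
argue by induction on flagged Schur functions in a $P$-analog of the plactic
algebra. At $t=1$, Paunov \cite{Pa} and Siegl \cite{Si} deduce Schur-positivity
from the Lindstr\"om--Gessel--Viennot lemma. That lemma does not apply as it
stands for general $t$, since exchanging the tails of two paths can turn an
ascent into a descent.

Our proof dispenses with the second involution and all four checks. If a
coloring is not a $P$-tableau, let $v$ be the \emph{numerically smallest} vertex
at which the column condition fails, and freeze the colors of all $u$ with
$u\not>_P v$. Every completion of the frozen part fails first at the same $v$,
so we may sum over all completions at once. The lemma that gives the symmetry
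of $X_G(\x,t)$ then shows that this sum contributes nothing to the Schur
expansion.

Two ingredients are borrowed. Lemma~\ref{twolem} is the symmetry argument of
\cite[Lemma 4.4 and Theorem 4.5]{SW}, which we prove again with some vertices
frozen. Cancelling an alternating sum at a first violation is the reflection
principle, as in Gessel and Zeilberger \cite{GZ}, and our use of alternants
follows Stembridge's proof \cite{Ste} of the Littlewood--Richardson rule. The
vertex $v$ plays the part that a crossing of two paths plays in
\cite{Hw,Pa,Si}. What we add is the grouping of colorings by frozen initial
segments, which lets the symmetry lemma do all of the cancelling.

Section~\ref{symmsec} contains the symmetry lemma and Section~\ref{schursec}
the proof of (\ref{maineq}). The remaining parts are not needed for that proof.
In Section~\ref{skewsec} we observe that the same argument expands
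$s_\mu X_G(\x,t)$. In Appendix~\ref{fundsec} we record a direct proof of the
expansion in fundamental quasisymmetric functions given in \cite{SW}.

\section{Natural unit interval orders}\label{symmsec}

Following \cite[Section 4]{SW}, we call a poset $P$ on a finite set
$V\subset\pp$ a \emph{natural unit interval order} if
\begin{enumerate}
\item $a<_P c$ implies $a<c$, and
\item whenever $a<_P c$ and $b$ is incomparable to both $a$ and $c$, we have
$a<b<c$.
\end{enumerate}
Fix such a poset $P$, with incomparability graph $G=(V,E)$.

\begin{lemma}\label{monolem}
If $a,b,c,d\in V$ and $a\le b<_P c\le d$, then $a<_P d$.
\end{lemma}

\begin{proof}
Suppose that $a<b$. By (2), $a$ is comparable to $b$ or to $c$, and by (1) it
lies below that element. Hence $a<_P c$, which also holds if $a=b$. Likewise,
if $c<d$ then $d$ lies above $a$ or $c$ in $P$. Hence $a<_P d$.
\end{proof}

Fix an integer $N\ge|V|$. From here through Section~\ref{skewsec}, a
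\emph{coloring} is a proper coloring with colors in $[N]:=\{1,\dots,N\}$, and
the \emph{weight} of a coloring $\kappa$ is $t^{\des(\kappa)}\x_\kappa$. We
write $G|_I$ for the subgraph induced on $I\subseteq V$.

\begin{lemma}\label{twolem}
Let $\kappa_0$ be a coloring of $G|_I$ and let $r\in[N-1]$. Suppose that no
vertex colored $r$ or $r+1$ by $\kappa_0$ has a neighbor outside $I$. Then the
colorings of $G$ that extend $\kappa_0$ have total weight $\x_{\kappa_0}f$,
where $f$ is a polynomial symmetric in $x_r$ and $x_{r+1}$.
\end{lemma}

\begin{proof}
Group the extensions according to the set $S$ of vertices of $V\setminus I$
colored $r$ or $r+1$, together with the colors of all vertices outside $S$.
Consider one nonempty group. By the hypothesis, every edge leaving $S$ ends at a
vertex of color less than $r$ or greater than $r+1$. So the members of the group
correspond to all the proper $\{r,r+1\}$-colorings of $G|_S$, and they have the
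same descents among the edges not contained in $S$.

If $a<b<c$ and $\{a,c\}\in E$, then $a,b,c$ form a triangle, by
Lemma~\ref{monolem}. As $G|_S$ is bipartite, its edges therefore join
consecutive elements of $S$, and its components are increasing paths. The two
$\{r,r+1\}$-colorings of an increasing path on $k$ vertices have total weight
\[
\begin{cases}
t^{m}(x_rx_{r+1})^m(x_r+x_{r+1}) & \text{if } k=2m+1,\\
(t^{m-1}+t^m)(x_rx_{r+1})^m & \text{if } k=2m.
\end{cases}
\]
The total weight of the group is the product of these symmetric factors, of
$\x_{\kappa_0}$, and of a monomial involving neither $x_r$ nor $x_{r+1}$.
\end{proof}

\begin{cor}[{\cite[Theorem 4.5]{SW}}]\label{symcor}
The polynomial $X_G(x_1,\dots,x_N,t)$ is symmetric in $x_1,\dots,x_N$ and is
the total weight of the colorings of $G$.
\end{cor}

\begin{proof}
The total weight is symmetric, by Lemma~\ref{twolem} with $I=\emptyset$.
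Replacing each color $i$ by $N+1-i$ reverses the variables and exchanges
descents with ascents.
\end{proof}

\section{Expansion in the Schur basis}\label{schursec}

\begin{definition}[Gasharov \cite{Ga}]\label{tabdef}
A \emph{$P$-tableau} is a Young diagram, in English notation, filled
bijectively with the elements of $P$ so that
\begin{itemize}
\item each row increases in $P$ from left to right, and
\item if $u$ is directly above $v$, then $u\not>_P v$.
\end{itemize}
\end{definition}

We denote the set of $P$-tableaux by $\mathcal T_P$ and the shape of $T$ by
$\lambda(T)$. Let $\inv_G(T)$ count the edges $\{u,v\}\in E$ such that $u<v$
and $u$ is in a lower row of $T$ than $v$.

\begin{thm}[Shareshian and Wachs {\cite[Theorem 6.3]{SW}}]\label{mainthm}
For every natural unit interval order $P$, with incomparability graph $G$,
\[
X_G(\x,t)=\sum_{T\in\mathcal T_P}t^{\inv_G(T)}s_{\lambda(T)}.
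\]
In particular, the coefficient of each power of $t$ is Schur-positive.
\end{thm}

We need one classical fact. Put $\delta:=(N-1,\dots,1,0)$ and
\[
\Alt(g):=\sum_{\sigma\in\sg_N}\sgn(\sigma)\,
g(x_{\sigma(1)},\dots,x_{\sigma(N)}).
\]
Then for each partition $\lambda$ with at most $N$ parts,
\begin{equation}\label{bialt}
\Alt(\x^{\lambda+\delta})=s_\lambda(x_1,\dots,x_N)\Alt(\x^\delta);
\end{equation}
see \cite[Theorem 7.15.1]{EC2}. Note that $\Alt(g)=0$ whenever $g$ is symmetric
in two of the variables.

For $v\in V$, set
\[
I_v:=\{u\in V: u\not>_P v\}.
\]
This set contains $v$ and all neighbors of $v$. By Lemma~\ref{monolem}, it is an
initial segment of $V$ in the numerical order, and $I_u\subseteq I_v$ whenever
$u\le v$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Display a coloring $\kappa$ as the left-justified array whose $i$th row lists
the vertices of color $i$ in increasing order. Since $\kappa$ is proper, each
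row increases in $P$. Call a vertex $v$ \emph{bad} if it is not in the first row
and the cell directly above it holds no element of $I_v$ (the cell may be
empty). The arrays with no bad vertex are exactly the $P$-tableaux, and a
$P$-tableau $T$ has weight $t^{\inv_G(T)}\x^{\lambda(T)}$.

Since $I_v$ is an initial segment, the restriction of $\kappa$ to $I_v$
determines the cell of every element of $I_v$. It therefore determines which
vertices $u\le v$ are bad, because $u\in I_u\subseteq I_v$. Thus the colorings
whose smallest bad vertex is $v$ fall into disjoint classes, each consisting of
\emph{all} extensions of one coloring $\kappa_0$ of $G|_{I_v}$. Fix such a
class, and let $v$ lie in row $r+1$ and column $j$.

\smallskip
\emph{Claim:} The set $I_v$ has exactly $j-1$ elements in row $r$ and exactly
$j$ elements in row $r+1$, and all of these are at most $v$.

\smallskip
For row $r+1$ this holds because the entries to the right of $v$ exceed $v$ in
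$P$. In row $r$, the elements of $I_v$ form an initial piece, which stops before
column $j$ because $v$ is bad. This settles the case $j=1$. If $j>1$, the entry
$u$ directly to the left of $v$ is not bad, so the cell above $u$ holds an
element of $I_u$. That element is less than $v$, since $I_u$ is an initial
segment not containing $v$. The claim follows.

\smallskip
By the claim, a vertex $u$ colored $r$ or $r+1$ by $\kappa_0$ has all its
neighbors in $I_u\subseteq I_v$. By Lemma~\ref{twolem}, the class has total
weight $\x_{\kappa_0}f$ with $f$ symmetric in $x_r$ and $x_{r+1}$. The claim
also shows that these two variables have the same exponent in
$\x^\delta\x_{\kappa_0}$, namely
\[
(N-r)+(j-1)=(N-r-1)+j.
\]
Hence $\Alt(\x^\delta\x_{\kappa_0}f)=0$.

Only the $P$-tableaux remain. Writing $X$ for $X_G(x_1,\dots,x_N,t)$, we
obtain from Corollary~\ref{symcor} that
\[
X\Alt(\x^\delta)=\Alt(\x^\delta X)
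=\sum_{T\in\mathcal T_P}t^{\inv_G(T)}\Alt(\x^{\lambda(T)+\delta}).
\]
Divide by $\Alt(\x^\delta)$ and apply (\ref{bialt}). Since $N\ge|V|$ was
arbitrary, the theorem follows.
\end{proof}

\begin{example}
Let $P$ be the poset on $[3]$ with the single relation $1<_P3$, and take $N=3$.
Then $G$ is the path $1-2-3$, and we have $I_1=\{1,2\}$, $I_2=I_3=[3]$ and
$\x^\delta=x_1^2x_2$. Write a coloring as the word
$\kappa(1)\kappa(2)\kappa(3)$. Seven of the twelve colorings have a bad vertex,
and they form five classes.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$v$ & $\kappa_0$ & class & $r$ & $\x^\delta\cdot{}$total weight\\
\hline\hline
$1$ & $23$ & $231,\ 232$ & $1$ & $t\,x_1^2x_2^2x_3(x_1+x_2)$\\ \hline
$1$ & $31$ & $312,\ 313$ & $2$ & $t\,x_1^3x_2x_3(x_2+x_3)$\\ \hline
$2$ & $131$ & $131$ & $2$ & $t\,x_1^4x_2x_3$\\ \hline
$2$ & $323$ & $323$ & $1$ & $t\,x_1^2x_2^2x_3^2$\\ \hline
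$3$ & $212$ & $212$ & $1$ & $t\,x_1^3x_2^3$\\ \hline
\end{tabular}
\end{center}
\smallskip
Each polynomial in the last column is symmetric in $x_r$ and $x_{r+1}$. The
other colorings, $121$, $123$, $132$, $213$ and $321$, are the $P$-tableaux,
and they give $X_G(\x,t)=t\,s_{21}+(1+t)^2s_{111}$.
\end{example}

\begin{remark}
Our bad vertices are the bad entries of \cite{SW}. There one selects a bad
entry in the leftmost possible column, and must then move entries between two
rows without disturbing that selection. The numerically smallest bad vertex $v$
is unaffected by every recoloring outside $I_v$. This is why no particular
recoloring has to be chosen or checked.
\end{remark}

\section{Skew shapes}\label{skewsec}

Definition~\ref{tabdef} and the statistic $\inv_G$ make sense for fillings of a
skew diagram $\lambda/\mu$. Let $\mathcal T_{P,\lambda/\mu}$ be the resulting
set of tableaux.

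\begin{prop}
For every natural unit interval order $P$, with incomparability graph $G$, and
every partition $\mu$,
\[
s_\mu\,X_G(\x,t)=\sum_{\lambda\supseteq\mu}\
\sum_{T\in\mathcal T_{P,\lambda/\mu}}t^{\inv_G(T)}s_\lambda .
\]
\end{prop}

\begin{proof}
Take $N\ge|V|+\ell(\mu)$, and begin row $i$ of every array with $\mu_i$ zeros.
Treat the zeros as members of every $I_v$, both in the definition of a bad
vertex and in the claim. The arrays with no bad vertex are now the skew
$P$-tableaux with inner shape $\mu$. The only new case in the claim occurs when
the entry directly to the left of $v$ is a zero. The entry above it is then
also a zero, because $\mu$ is a partition, so the claim still holds. Hence
$x_r$ and $x_{r+1}$ have the same exponent in $\x^{\mu+\delta}\x_{\kappa_0}$,
and we obtain as before
\[
X\Alt(\x^{\mu+\delta})=\sum_{\lambda\supseteq\mu}\
\sum_{T\in\mathcal T_{P,\lambda/\mu}}t^{\inv_G(T)}\Alt(\x^{\lambda+\delta}).
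\]
Now apply (\ref{bialt}) to both sides.
\end{proof}

\appendix

\section{Expansion in the fundamental basis}\label{fundsec}

Shareshian and Wachs also refine an expansion of Chow \cite{Ch}, using acyclic
orientations and $P$-partitions. The familiar device of sorting the vertices by
color gives their result directly.

Here $P$ is any poset on $[n]$ and $G$ is its incomparability graph. For
$\sigma\in\sg_n$, put
$\Des_P(\sigma):=\{i\in[n-1]:\sigma(i)>_P\sigma(i+1)\}$, and let
$\inv_G(\sigma)$ count the edges $\{u,v\}$ with $u<v$ such that $v$ precedes
$u$ in $\sigma(1),\dots,\sigma(n)$. With the conventions of \cite{SW}, for
$S\subseteq[n-1]$ the function $F_{n,S}$ is the sum of $x_{c_1}\cdots x_{c_n}$
over all $c_1\ge\dots\ge c_n\ge1$ with $c_i>c_{i+1}$ for $i\in S$, and $\omega$
is the linear involution sending $F_{n,S}$ to $F_{n,[n-1]\setminus S}$.

\begin{thm}[{\cite[Theorem 3.1]{SW}}]
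We have
\[
\omega X_G(\x,t)=\sum_{\sigma\in\sg_n}t^{\inv_G(\sigma)}F_{n,\Des_P(\sigma)}.
\]
\end{thm}

\begin{proof}
Each color class of a proper coloring $\kappa:[n]\to\pp$ is a chain of $P$.
Form $\sigma$ by listing the classes in decreasing order of color, each in
decreasing order in $P$, and put $c_i:=\kappa(\sigma(i))$. This is a bijection
from the proper colorings to the pairs $(\sigma,c)$ such that
$c_1\ge\dots\ge c_n\ge1$ and $c_i>c_{i+1}$ for all
$i\in[n-1]\setminus\Des_P(\sigma)$. An edge $\{u,v\}$ with $u<v$ is an ascent of
$\kappa$ exactly when $v$ precedes $u$ in $\sigma$. Hence
\[
X_G(\x,t)=\sum_{\sigma\in\sg_n}t^{\inv_G(\sigma)}
F_{n,[n-1]\setminus\Des_P(\sigma)},
\]
and it remains to apply $\omega$.
\end{proof}

\end{document}
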